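\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Gb}{\bar G}
\newcommand{\eps}{\varepsilon}

\title{Testing for Outliers under Distribution Shift:\\ the Worst-Case False Discovery Rate of Conformal p-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bates, Cand\`es, Lei, Romano and Sesia proved that the Benjamini--Hochberg procedure controls the false discovery rate (FDR) when applied to conformal p-values, provided that the test inliers and the calibration data have the same distribution. This paper determines what remains of that guarantee when the two distributions differ by an arbitrary known likelihood ratio and the p-values are weighted accordingly. With $n$ calibration points, $m$ test points and nominal level $\alpha$, the worst-case FDR is $(1+o(1))\min\{1,\ \alpha\log\log m,\ \alpha\log n\}$, uniformly in $\alpha$. The upper bound is explicit in finite samples and needs no bound on the weights. The lower bound shows that no universal constant limits the inflation, and that the FDR can approach one even when there are no outliers. We also obtain exact control in two ways: for monotone shifts, which include the original setting, and for arbitrary shifts after an asymptotically negligible adjustment of the p-values. The main tool is a Beta law that holds for every weight function.
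\end{abstract}

{\small\textbf{\textit{Keywords---}} Conformal inference, covariate shift, false discovery rate, outlier detection.}

\section{Introduction}

\subsection{Problem statement and motivation}

A clean calibration sample $\D=(X_1,\dots,X_n)$ is drawn from a distribution $P$, and we must decide which of the test points $X_{n+1},\dots,X_{n+m}$ are outliers. A score function $\hat s$, fitted on separate data and treated as fixed, gives small values to suspicious points. Let $\mathcal H_0\subseteq\{1,\dots,m\}$ index the inliers, and let $\pi_0=|\mathcal H_0|/m$. For a set $\mathcal R$ of reported outliers, the false discovery proportion and rate are
\[
\FDP=\frac{|\mathcal R\cap\mathcal H_0|}{\max\{1,|\mathcal R|\}},\qquad \FDR=\E[\FDP].
\]
Put $t_k=\alpha k/m$, where $\alpha\in(0,1)$. The Benjamini--Hochberg (BH) procedure \cite{bh} finds the largest $k$ such that at least $k$ p-values are at most $t_k$, and reports the corresponding points.

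Bates et al.\ \cite{bates} treat the case in which the inliers also follow $P$. They prove that conformal p-values are then positive regression dependent on the set of inliers (PRDS), so that BH satisfies
\begin{equation}\label{eq:bates}
\FDR\le\pi_0\alpha .
\end{equation}
Equality of the two distributions is a strong hypothesis. It typically fails when the reference data come from another site, or were selected on the basis of covariates. Throughout this paper we replace it by the following.

\begin{assumption}\label{ass}
The calibration points have law $P$, and the inliers have a law $Q$ with $dQ/dP=w$. All these points are mutually independent, and jointly independent of the outliers, whose joint law is arbitrary. The score $\hat s(X)$ has no atoms when $X\sim P$.
\end{assumption}

The standard p-values in this setting are the weighted conformal p-values \cite{tibshirani,jin}:
\begin{equation}\label{eq:u}
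\hat u_j=\frac{C(X_{n+j})+\xi_j\,w(X_{n+j})}{W+w(X_{n+j})},\qquad
C(x)=\sum_{i=1}^n w(X_i)\,\I\{\hat s(X_i)<\hat s(x)\},\qquad W=\sum_{i=1}^n w(X_i),
\end{equation}
with $0/0=1$. Either all $\xi_j$ equal $1$, or they are i.i.d.\ uniform on $[0,1]$ and independent of the data. Every result below covers both versions. Computing \eqref{eq:u} requires $w$ only up to a constant factor, and the case $w\equiv1$, $\xi_j\equiv1$ gives the p-values of \cite{bates}. We write $B\in[1,\infty]$ for the ratio of the essential supremum of $w$ to its essential infimum under $P$.

Jin and Cand\`es \cite{jin} showed that the p-values \eqref{eq:u} need not be PRDS, and left open whether BH nevertheless controls the FDR. Lim \cite{lim} recently answered in the negative, with a certified example in which $\FDR\approx1.136\,\alpha$. His numerical searches never exceeded $1.52\,\alpha$. For unrestricted weights, the available upper bound is of the order of the one for arbitrary dependence, namely $\pi_0\alpha H_m$ with $H_m=\sum_{k\le m}1/k\approx\log m$ \cite{by}. It is thus natural to ask whether \eqref{eq:bates} survives up to a universal constant and, if not, what the right factor is.

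\subsection{Preview of contributions}

Section~\ref{sec:marginal} answers this question. Under Assumption~\ref{ass} alone, BH applied to \eqref{eq:u} satisfies
\[
\FDR\le\pi_0\alpha\,\min\big\{3+\log(5+\log m),\ \ 3+\log n,\ \ 8+\log(1+\log B)\big\}.
\]
Each of the three growth rates is attained, including its leading constant $1$. In particular, no universal constant exists. Indeed, for every fixed $\alpha$ there are problems without outliers in which BH makes a discovery with probability arbitrarily close to one.

If the normalization of $w$ is known, the denominator in \eqref{eq:u} may be replaced by $n+1$. The inflation factor is then at most $1+\log H_m$, and there is no inflation at all when $w$ is a non-increasing function of the score. This last statement contains \eqref{eq:bates}.

Section~\ref{sec:adjusted} turns to adjusted p-values. We first give guarantees conditional on the calibration data, of the kind introduced in \cite{bates}, with no assumption on the size of the weights. We then construct deterministic p-values for which BH satisfies \eqref{eq:bates} under every shift, and which converge to the oracle p-values as long as $\log\log m=o(n)$. All proofs are in Appendix~\ref{app}.

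\subsection{Related work}

Within the exchangeable setting, the theorem of \cite{bates} has been extended to scores learned from the test data \cite{marandon} and to batches of test points \cite{ldt}. Under covariate shift, finite-sample FDR control has been obtained by changing the procedure, through pruning \cite{jin} or e-values \cite{leeren}. Our subject is BH itself, for which \cite{jin} gives asymptotic control when the weights are bounded.

The closest work is that of Lim \cite{lim}. Besides the counterexamples mentioned above, he proves that, for $B\le n$, the relative excess $\FDR/\alpha-1$ is at most of order $\sqrt{x}+x$, where $x=Bm/(n\alpha)$. His bound is better than ours when $x$ is small. Ours covers all $n$, $m$ and $B$, and shows that a bounded weight ratio gives a bounded inflation however large $m/n$ is. We start from the same reduction as he does (Lemma~\ref{lem:reduction}). Li and Zhang \cite{lizhang} compute the worst-case FDR of BH for general p-values that are independent given a shared random element, a class that includes the randomized version of \eqref{eq:u}. In that class the factor $H_m$ is still attained. The improvement to $\log H_m$ therefore has to come from the conformal structure.

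Conditional validity of unweighted conformal p-values is studied in \cite{vovk,bates}, and training-conditional coverage under covariate shift in \cite{pournaderi}. Three of our arguments borrow known ideas. The identification of a Beta law by counting subsets of a pooled sample follows Campi and Garatti \cite{campi}. Lemma~\ref{lem:select} is a selection-bias bound in the spirit of Russo and Zou \cite{russo}. The proof for monotone shifts combines the pooling argument of \cite{tibshirani} with a super-uniformity argument as in \cite{br}.

\section{The BH procedure with weighted conformal p-values}\label{sec:marginal}

\subsection{A negative result: the FDR can approach one}

By a \emph{configuration} we mean a choice of $P$, $w$, $\hat s$, $\mathcal H_0$ and the law of the outliers that satisfies Assumption~\ref{ass}.

\begin{thm}[Lower bound]\label{thm:lower}
Let $\alpha\in(0,1)$ and $L\ge50$, and put $K=\lceil 2Le^L\rceil$ and $\rho=\lceil KL^3\rceil$. For every $n\ge\rho$ and $m\ge\rho^{K+1}$, there is a configuration in which BH applied to \eqref{eq:u} has
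\[
\FDR\ge\Big(1-\frac{50}{L}\Big)\min\{1,\alpha L\}.
\]
This configuration has no outliers if $\alpha L\ge1+10/L$, and it has $B\le\rho^{K+1}$ if $n=\lceil m/\alpha\rceil$.
\end{thm}

The construction divides the low scores into $K$ cells, each containing $L$ calibration points on average. The weight grows by a factor $\rho$ from one cell to the next. Since $K$ is much larger than $e^L$, some cell is likely to contain no calibration point. The inliers in that cell then receive p-values that are too small by a factor of about $L$, because the earlier cells are too light to matter. The outliers are placed so that BH stops at such a cell.

\subsection{A positive result: the inflation is at most doubly logarithmic}

The example uses the largest of many independent fluctuations with exponential tails. The next proposition shows that no weight function can produce heavier tails. For $N\ge0$, let $C_N$ be defined like $C$ but from $N$ i.i.d.\ draws $X_1,\dots,X_N$ from $P$. For $y\ge0$ and $r>0$, put
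\begin{equation}\label{eq:G}
A_y=\{x: C_N(x)\le y<C_N(x)+w(x)\},\qquad G_N(y)=(N+1)P(A_y),\qquad \Gb_N(r)=\frac1r\int_0^rG_N(y)\,dy .
\end{equation}
Given $X_1,\dots,X_N$, the function $y\mapsto P(A_y)$ is the density of the numerator $C_N(X)+\xi w(X)$, for $X\sim Q$ and uniform $\xi$.

\begin{prop}[A Beta law for arbitrary weights]\label{prop:beta}
Fix $y\ge0$, and let $A'_y$ be the union of $A_y$ and $\{x: C_N(x)\le y,\ \hat s(x)>\hat s(X_i)\text{ for all }i\le N\}$. Then $P(A'_y)\sim\mathrm{Beta}(1,N)$, where $\mathrm{Beta}(1,0)$ is the point mass at $1$. Consequently, for all $z\ge0$ and $r>0$,
\begin{equation}\label{eq:exp}
\E\,(G_N(y)-z)_+\le e^{-z},\qquad \E\,(\Gb_N(r)-z)_+\le e^{-z}.
\end{equation}
\end{prop}

For $w\equiv1$ this is the classical law of a uniform spacing. The BH thresholds span about $\log m$ scales, and the maximum of that many variables obeying \eqref{eq:exp} has mean at most about $\log\log m$. Making this precise, and accounting for the random denominator in \eqref{eq:u}, gives our main theorem.

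\begin{thm}[FDR bound under an arbitrary shift]\label{thm:upper}
Under Assumption~\ref{ass}, for all $n,m\ge1$ and $\alpha\in(0,1)$, BH applied to \eqref{eq:u} satisfies
\[
\FDR\le\pi_0\alpha\,\min\big\{3+\log(5+\log m),\ \ 3+\log n,\ \ 8+\log(1+\log B)\big\}.
\]
\end{thm}

With $m=10^6$, for instance, the factor is below $6$, whereas $H_m\approx14.4$. Theorems~\ref{thm:lower} and~\ref{thm:upper} together determine the worst case.

\begin{cor}[Worst-case FDR]\label{cor}
Let $\FDR^*_{n,m}(\alpha)$ be the supremum of the FDR over all configurations with sample sizes $n$ and $m$. Let $\FDR^*_{B}(\alpha)$ be the supremum over all sample sizes and all configurations with weight ratio at most $B$. Then, uniformly in $\alpha\in(0,1)$,
\begin{align*}
\FDR^*_{n,m}(\alpha)&=(1+o(1))\min\{1,\ \alpha\log\log m,\ \alpha\log n\} &&\text{as }\min\{n,m\}\to\infty,\\
\FDR^*_{B}(\alpha)&=(1+o(1))\min\{1,\ \alpha\log\log B\} &&\text{as }B\to\infty .
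\end{align*}
\end{cor}

\begin{remark}
In the selection problem of \cite{jin}, the null hypotheses are random and each null p-value dominates an oracle p-value of the form \eqref{eq:u}. Lim \cite{lim} shows that then $\FDR\le\alpha\,\E[M]$, where $M$ is the quantity in Lemma~\ref{lem:reduction} for the oracle p-value. Our proof bounds $\E[M]$. Hence Theorem~\ref{thm:upper} also holds in that problem, for atomless scores and with $\pi_0$ replaced by $1$.
\end{remark}

\subsection{A positive result: monotone shifts preserve exact control}

Suppose now that $w=dQ/dP$ is known with its normalizing constant. One may then use
\begin{equation}\label{eq:v}
\hat v_j=\frac{C(X_{n+j})+\xi_j\,w(X_{n+j})}{n+1}.
\end{equation}
Truncating these values at $1$ would not affect BH.

\begin{thm}[Known normalization]\label{thm:known}
Under Assumption~\ref{ass}, BH applied to \eqref{eq:v} satisfies
\[
\FDR\le\pi_0\alpha\,(1+\log H_m).
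\]
If $w(x)$ is a non-increasing function of $\hat s(x)$, then $\FDR\le\pi_0\alpha$.
\end{thm}

The first bound has the optimal leading term, because Theorem~\ref{thm:lower} also holds for \eqref{eq:v}. The second reduces to \eqref{eq:bates} when $w\equiv1$. It covers monotone likelihood ratio shifts that make the inliers look more like outliers, which is the direction in which unweighted p-values become invalid.

\section{Adjusted weighted conformal p-values}\label{sec:adjusted}

\subsection{Calibration-conditional guarantees}

The bounds above average over $\D$. Since \eqref{eq:exp} controls tails, it also gives statements that hold for most calibration samples.

\begin{thm}[Conditional validity]\label{thm:ccv}
Suppose Assumption~\ref{ass} holds, and let $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] With probability at least $1-\delta$, BH applied to \eqref{eq:v} satisfies $\E[\FDP\mid\D]\le\pi_0\alpha\{1+\log(H_m/\delta)\}$.
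\item[(b)] For an inlier $j$, the p-value $p_j=\{2+\log(n/\delta)\}\,\hat v_j$ satisfies
\[
\P\big[\,\P[p_j\le t\mid\D]\le t\text{ for all }t\in(0,1)\,\big]\ge1-\delta .
\]
\end{enumerate}
\end{thm}

Part (b) is calibration-conditional validity in the sense of \cite{bates}. The adjustment factor is the same for every $w$, even if $w(X)$ has infinite variance.

\subsection{An adjustment with exact FDR control}

Dividing $\alpha$ by the factor in Theorem~\ref{thm:upper} restores \eqref{eq:bates}, at a cost that does not vanish as $n$ grows. It is enough, however, to charge the doubly logarithmic factor to the weight of the test point. For $\eta\in(0,1]$, define
\begin{equation}\label{eq:tilde}
\tilde u_j=\min\Big\{1,\ e^{3\eta}\,\frac{C(X_{n+j})+\ell\,w(X_{n+j})}{W}\Big\},\qquad
\ell=\frac1{\eta^2}\Big(3+\log\frac{5+\log m}{\eta}\Big),
\end{equation}
with $\tilde u_j=1$ if $W=0$. These p-values are not randomized, and they require $w$ only up to a constant.

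\begin{thm}[Exact control under an arbitrary shift]\label{thm:exact}
Under Assumption~\ref{ass}, for all $n,m\ge1$, $\alpha\in(0,1)$ and $\eta\in(0,1]$, BH applied to \eqref{eq:tilde} satisfies $\FDR\le\pi_0\alpha$.
\end{thm}

If $\log\log m=o(n)$, one can let $\eta\to0$ so slowly that $\ell/n\to0$. For fixed $P$, $w$ and $\hat s$, the law of large numbers then shows that the p-value \eqref{eq:tilde} of any fixed point $x$ converges almost surely to the oracle p-value $Q\{x':\hat s(x')\le\hat s(x)\}$.

\section{Discussion}

Positive dependence does not survive distribution shift, but the FDR bound it implies survives up to a doubly logarithmic factor, and that factor is necessary. The failure in Theorem~\ref{thm:lower} requires weights spread over very many orders of magnitude, which is consistent with the good behaviour of BH in the experiments of \cite{jin,lim}.

Our bounds match only to first order. If $\Lambda$ denotes $\log\log m$, $\log n$ or $\log\log B$, the upper and lower inflation factors differ by an additive term of order $\log\Lambda$. The examples in Theorem~\ref{thm:lower} are also enormous, so they do not identify the worst case at practical sample sizes. The constants in \eqref{eq:tilde} have not been tuned, and we make no claim that this adjustment is more powerful in small samples than the procedures of \cite{jin,leeren}. Estimated weights, and the Storey correction analysed in \cite{bates}, are natural next steps.

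\appendix

\section{Technical proofs}\label{app}

\subsection{Failure of FDR control}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We treat \eqref{eq:u} and \eqref{eq:v} together. Put $\eps=1/L\le1/50$, $\gamma=\alpha L$ and $g=\min\{1,\gamma\}$. Note that $\rho\ge KL/\eps^2$.

\emph{The configuration.} Let $P$ be uniform on $(0,n]$ and let $\hat s(x)=x$. Define cells $I_c=((c-1)L,cL]$ for $c=1,\dots,K$. In this proof $w$ denotes the unnormalized weight
\[
w(x)=w_c:=\alpha\rho^c/m\quad\text{on }I_c,\qquad w(x)=1/n\quad\text{on }(KL,n].
\]
All weights are at most $1/\rho$. Hence $Z=\int_0^nw(x)\,dx$ satisfies $|Z-1|\le KL/\rho\le\eps^2$, and $Q(I_c)=\gamma\rho^c/(mZ)$. In these units the denominator of \eqref{eq:v} is $(1+1/n)Z$. If $n=\lceil m/\alpha\rceil$, then $B=nw_K\le2\rho^K\le\rho^{K+1}$.

Place $o_c=\lceil(1+10\eps-\gamma)_+\rho^c\rceil$ outliers at the right endpoint of $I_c$, and let all other test points be inliers. There are no outliers if $\gamma\ge1+10\eps$. In all cases,
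\begin{equation}\label{eq:o}
o_c\le(1-g+11\eps)\rho^c\le2\rho^c\quad(c\le K),\qquad \sum_{c'<c}o_{c'}\le\eps\rho^c\quad(c\le K+1).
\end{equation}
In particular, $\pi_0\ge1-\eps$.

\emph{A good event.} Let $\mathcal E$ be the event that:
\begin{enumerate}
\item[(i)] at most $\eps\rho$ calibration points fall in the union of the cells;
\item[(ii)] some cell is \emph{empty}, meaning that it contains no calibration point;
\item[(iii)] for each $c$, at most $o_c/2+\eps\rho^c$ of the outliers in $I_c$ have $\xi_j\le1/2$.
\end{enumerate}
By Markov's inequality, (i) fails with probability at most $KL/(\eps\rho)\le\eps$. A given cell is empty with probability $(1-L/n)^n\ge e^{-L}(1-L^2/n)\ge e^{-L}/2$. These events are pairwise negatively correlated, since $(1-2L/n)^n\le(1-L/n)^{2n}$. The number of empty cells thus has mean at least $L$ and variance at most its mean, so (ii) fails with probability at most $\eps$ by Chebyshev's inequality. The same inequality shows that (iii) fails with probability at most $\sum_c(2\eps^2\rho^c)^{-1}\le\eps$. Therefore $\P[\mathcal E]\ge1-3\eps$.

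By (i), on $\mathcal E$ we have $|W-1|\le\eps$, so the denominators in \eqref{eq:u} and \eqref{eq:v} lie in $[1-\eps,1+2\eps]$. Also by (i), the calibration points to the left of $I_c$ have total weight at most $\eps w_c$.

\emph{The inliers.} Let $V_c$ be the number of inliers in $I_c$. It is binomial, with a mean $\mu_c$ satisfying $|\mu_c-\gamma\rho^c|\le2\eps\gamma\rho^c$. Put $S_c=\max\{1,\gamma\}\rho^c$, so that $\gamma\rho^c=gS_c$, and let $T_c$ be the interval $[(g-4\eps)S_c,(g+4\eps)S_c]$. By size-biasing,
\[
\E[V_c\,\I\{V_c\in T_c\}]=\mu_c\,\P[V'+1\in T_c],\qquad V'\sim\mathrm{Binomial}(|\mathcal H_0|-1,Q(I_c)).
\]
The mean of $V'+1$ is within $3\eps S_c$ of $gS_c$, and its variance is at most $2S_c$. Hence $\P[V'+1\notin T_c]\le2/(\eps^2S_c)\le\eps$, and
\begin{equation}\label{eq:V}
\E[V_c\,\I\{V_c\in T_c\}]\ge(1-3\eps)\,gS_c .
\end{equation}

\emph{The false discovery proportion.} On $\mathcal E$, let $c$ be the index of the last empty cell. We claim that, almost surely,
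\begin{equation}\label{eq:claim}
\FDP\ge(1-42\eps)\,V_c/S_c\qquad\text{on }\mathcal E\cap\{V_c\in T_c\}.
\end{equation}
On this event, whether or not $\gamma\le1+10\eps$, the number of test points in $I_c$ is
\[
V_c+o_c\ge(1-4\eps)(1+10\eps)\rho^c\ge(1+5\eps)\rho^c .
\]
Each of them has a p-value of at most $(1+\eps)w_c/(1-\eps)\le\alpha(V_c+o_c)/m$. So BH rejects all of them. There are now two cases.

Suppose no outlier in a later cell is rejected. By \eqref{eq:o} and the identity $\gamma+1-g=\max\{1,\gamma\}$,
\[
\FDP\ge\frac{V_c}{V_c+o_c+\eps\rho^c}\ge\frac{V_c}{(1+16\eps)S_c},
\]
which gives \eqref{eq:claim}.

Otherwise, let $d>c$ be the last cell that contains a rejected outlier. This cell is not empty, so an outlier $j$ in it has a p-value of at least $(1+\xi_j)w_d/(1+2\eps)$. If $j$ is rejected, its p-value is at most $\alpha|\mathcal R|/m$, and therefore $|\mathcal R|\ge(1+\xi_j)\rho^d/(1+2\eps)$. If all rejected outliers in $I_d$ have $\xi_j\le1/2$, then (iii) and \eqref{eq:o} allow at most $o_d/2+2\eps\rho^d$ true discoveries in total. If not, there are at most $o_d+\eps\rho^d$ true discoveries, and $|\mathcal R|\ge\frac32\rho^d/(1+2\eps)$. Either way,
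\[
1-\FDP\le(1+2\eps)\big\{\tfrac23(1-g)+8\eps\big\}\le\tfrac23(1-g)+10\eps .
\]
Let $h=(1+2g)/3$, so that $h\ge\max\{g,1/3\}$. Then $\FDP\ge h-10\eps\ge(1-30\eps)h$, while $V_c/S_c\le g+4\eps\le(1+12\eps)h$. This proves \eqref{eq:claim}.

The event $\mathcal E$ and the index $c$ are independent of the inliers. Combining \eqref{eq:V} and \eqref{eq:claim} gives
\[
\FDR\ge(1-3\eps)^2(1-42\eps)\,g\ge(1-50\eps)\,g.\qedhere
\]
\end{proof}

\subsection{The Beta law}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
Fix $k\ge1$ and draw $N+k$ i.i.d.\ points from $P$. Their scores are almost surely distinct. Call a $k$-subset $S$ of these points \emph{good} if each of its members lies in the set $A'_y$ built from the $N$ points outside $S$. The last $k$ points form a good subset with probability $\E[P(A'_y)^k]$. By exchangeability,
\[
\E[P(A'_y)^k]=\binom{N+k}{k}^{-1}\,\E[\text{number of good subsets}].
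\]
We show that there is exactly one good subset.

Let $S$ be good, and scan the points in order of increasing score. Consider a point $x$ preceded by fewer than $k$ members of $S$, and let $\sigma$ be the total weight of the preceding non-members.
\begin{itemize}
\item If $N$ non-members precede $x$, then $x\in S$.
\item If $\sigma+w(x)>y$, then $x\in S$. Otherwise the next member $x'$ of $S$ would have $C_N(x')>y$.
\item If neither condition holds, then $x\notin S$, since $x$ could belong to neither part of $A'_y$.
\end{itemize}
These rules determine $S$, so there is at most one good subset.

Conversely, apply the rules until $k$ points have been selected. This must happen, because at most $N$ points are skipped along the way. A point is skipped only if $\sigma+w(x)\le y$, so $\sigma\le y$ throughout. Each selected point $x$ therefore has $C_N(x)=\sigma\le y$, and it either satisfies $\sigma+w(x)>y$ or follows all $N$ unselected points. The selected set is good.

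Hence $\E[P(A'_y)^k]=\binom{N+k}{k}^{-1}$ for all $k$. These are the moments of $\mathrm{Beta}(1,N)$, and moments determine a law on $[0,1]$. Since $A_y\subseteq A'_y$, we obtain
\[
\E\,(G_N(y)-z)_+\le\Big(1-\frac z{N+1}\Big)_+^{N+1}\le e^{-z}.
\]
The bound for $\Gb_N(r)$ follows by Jensen's inequality.
\end{proof}

\subsection{The FDR bound under an arbitrary shift}

From here on, $\int w\,dP=1$. We need four lemmas. The first is a standard leave-one-out bound, used for the same purpose in \cite{lim}.

\begin{lemma}\label{lem:reduction}
Suppose $p_j=\psi(X_{n+j},\xi_j,\D)$ for a fixed function $\psi$. Let $F_\D(t)=\P[p_j\le t\mid\D]$ for $j\in\mathcal H_0$, and let $M=\max_{k\le m}F_\D(t_k)/t_k$. Then BH satisfies $\E[\FDP\mid\D]\le\pi_0\alpha M$.
\end{lemma}

\begin{proof}
Let $R_j\ge1$ be the number of rejections after $p_j$ is replaced by $0$. Then $j\in\mathcal R$ if and only if $p_j\le t_{R_j}$, and in that case $|\mathcal R|=R_j$. Thus
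\begin{equation}\label{eq:loo}
\FDP=\frac\alpha m\sum_{j\in\mathcal H_0}\frac{\I\{p_j\le t_{R_j}\}}{t_{R_j}} .
\end{equation}
Given $\D$, the variables $p_j$ and $R_j$ are independent for $j\in\mathcal H_0$. So each summand has conditional mean at most $M$.
\end{proof}

By Fubini's theorem, \eqref{eq:G} can be rewritten as
\begin{equation}\label{eq:Gbar}
\Gb_N(r)=\frac{N+1}{r}\int\min\{w,(r-C_N)_+\}\,dP .
\end{equation}

\begin{lemma}\label{lem:sup}
For $z\ge0$, we have $\E\,(\sup_{r>0}\Gb_N(r)-1-z)_+\le Ne^{-z}$.
\end{lemma}

\begin{proof}
Let $\phi(r)=(N+1)\int\min\{w/r,1\}\,dP$. This function is continuous, non-increasing and at most $N+1$, and it tends to $0$ at infinity. By \eqref{eq:Gbar}, $\Gb_N(r)/(N+1)$ is the integral of the smaller of $\min\{w/r,1\}$ and $(1-C_N/r)_+$. The latter is non-decreasing in $r$. Hence
\[
\Gb_N(r)\le\phi(r),\qquad \Gb_N(r)\le\Gb_N(r')+\phi(r)-\phi(r')\quad\text{for }r\le r'.
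\]
For each integer $i$ with $1\le i<\phi(0+)$, choose $r_i$ with $\phi(r_i)=i$. There are at most $N$ such integers. If $\phi(r)\le1$, then $\Gb_N(r)\le1$. Otherwise $i=\lceil\phi(r)\rceil-1$ has $r_i>r$, and $\Gb_N(r)\le\Gb_N(r_i)+1$. Therefore $(\sup_r\Gb_N(r)-1-z)_+\le\sum_i(\Gb_N(r_i)-z)_+$, and \eqref{eq:exp} completes the proof.
\end{proof}

\begin{lemma}\label{lem:chernoff}
For all $b,r,\lambda,z>0$,
\[
\P\big[\,n\,Q\{x:w(x)\le b,\ C_{n-1}(x)\le r\}>z\,\big]\le\exp\big\{\lambda+\lambda r/b-(1-e^{-\lambda})z/b\big\}.
\]
\end{lemma}

\begin{proof}
We may assume $Q\{w\le b\}>z/n$. The score has no atoms under $Q$, so there is a number $s_0$ with $Q\{w\le b,\ \hat s\le s_0\}=z/n$. Let $f=(w/b)\,\I\{w\le b,\ \hat s\le s_0\}$, which takes values in $[0,1]$ and has $\int f\,dP=z/(nb)$. On the event in question, some $x$ with $\hat s(x)>s_0$ has $C_{n-1}(x)\le r$, so $\sum_{i<n}f(X_i)\le r/b$. By convexity, $\E e^{-\lambda f(X_i)}\le1-h$, where $h=(1-e^{-\lambda})z/(nb)\le1-e^{-\lambda}$. Markov's inequality bounds the probability by $e^{\lambda r/b}(1-h)^{n-1}\le e^{\lambda r/b}e^{\lambda}e^{-nh}$.
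\end{proof}

The last lemma handles the random denominator. Let $\Et$ denote expectation when $X_n\sim Q$, independently of the i.i.d.\ draws $X_1,\dots,X_{n-1}$ from $P$. Under this law $W>0$ almost surely, and for every symmetric $f\ge0$,
\begin{equation}\label{eq:tilt}
\E[W f(\D)]=n\,\E[w(X_n)f(\D)]=n\,\Et[f(\D)].
\end{equation}

\begin{lemma}\label{lem:select}
Let $\Gamma(y)$, $y>0$, be a measurable function of $(y,X_1,\dots,X_{n-1})$ that is bounded below and satisfies $\E(\Gamma(y)-z)_+\le e^{-z}$ for all $y>0$ and $z\ge0$. Let $\eta\in(0,1]$, and let $\nu$ be a probability density on $(0,\infty)$ with $v\nu(v)\le1/\eta$ and $\int|\log v|\,\nu(v)\,dv\le1$. Then, for every $\tau>0$,
\[
\Et\Big[\max_{k\le m}\int\Gamma(vk\tau W)\,\nu(v)\,dv\Big]\le2+\log\frac{5+\log m}{\eta}.
\]
\end{lemma}

\begin{proof}
Put $a=\max\{n,w(X_n)\}$ and $J=[\log(\tau a),\log(m\tau a)]$, and define
\[
\theta(y)=\log\frac{5+\log m}{\eta}+\frac25\,\mathrm{dist}(\log y,J).
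\]
Then $\theta\ge0$ and $\int_0^\infty e^{-\theta(y)}\,dy/(\eta y)=1$. For every $r>0$,
\[
\int\Gamma(vr)\nu(v)\,dv\le\int\theta(vr)\nu(v)\,dv+\int_0^\infty(\Gamma(y)-\theta(y))_+\,\frac{dy}{\eta y}.
\]
The last term does not involve $r$. Its expectation is at most $1$, because $\theta$ depends only on $X_n$, which is independent of $\Gamma$. For $r=k\tau W$ we have $\mathrm{dist}(\log(vr),J)\le|\log v|+|\log(W/a)|$. So, for all $k\le m$, the first term on the right is at most
\[
\log\frac{5+\log m}{\eta}+\frac25\big(1+|\log(W/a)|\big).
\]
Since $W/a\le1+n^{-1}\sum_{i<n}w(X_i)$, Jensen's inequality gives $\Et\log_+(W/a)\le\log2$. Since $W\ge w(X_n)$, \eqref{eq:tilt} gives
\[
\Et\log_+(a/W)\le\Et\log_+(n/W)=\E[(W/n)\log_+(n/W)]\le1/e .
\]
The lemma follows from $\frac25(1+\log2+1/e)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:reduction}, it suffices to bound $\E[M]$. We may take $\xi_j$ uniform, since $\xi_j=1$ only decreases $F_\D$. Integrating over $\xi_j$, and then over $Q=w\,P$, gives
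\[
F_\D(t)=\int\min\{w,(tW+tw-C)_+\}\,dP\le t+\int\min\{w,(tW-C)_+\}\,dP .
\]
Thus $M\le1$ if $W=0$. Otherwise \eqref{eq:Gbar} gives $M\le1+\frac{W}{n+1}\max_k\Gb_n(t_kW)$. Since $C_{n-1}\le C_n$, we also have $\Gb_n/(n+1)\le\Gb_{n-1}/n$. By \eqref{eq:tilt},
\begin{equation}\label{eq:EM}
\E[M]\le1+\Et\Big[\max_{k\le m}\Gb_{n-1}(t_kW)\Big]\le1+\E\Big[\sup_{r>0}\Gb_{n-1}(r)\Big].
\end{equation}

\emph{The bound in $m$.} Apply Lemma~\ref{lem:select} with $\Gamma=G_{n-1}$, $\tau=\alpha/m$, $\eta=1$ and $\nu$ uniform on $(0,1)$. Its hypothesis is \eqref{eq:exp}, and its conclusion bounds the middle expression in \eqref{eq:EM} by $3+\log(5+\log m)$.

\emph{The bound in $n$.} Lemma~\ref{lem:sup} with $N=n-1$ and $z=\log n$ bounds the right side of \eqref{eq:EM} by $3+\log n$.

\emph{The bound in $B$.} Suppose $b/B\le w\le b$ almost surely under $P$, and put $z_0=5+\log(1+\log B)$. The function $G_{n-1}$ is constant on $[0,b/B)$, so $\Gb_{n-1}$ is constant on $(0,b/B]$. Hence
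\[
\sup_{r\le b}\Gb_{n-1}(r)\le z_0+\int_0^b\frac{(G_{n-1}(y)-z_0)_+}{\max\{y,b/B\}}\,dy .
\]
By \eqref{eq:exp}, the integral has mean at most $(1+\log B)e^{-z_0}=e^{-5}$.

For an integer $k\ge1$ and $r\in[kb,(k+1)b]$, \eqref{eq:Gbar} gives $\Gb_{n-1}(r)\le nQ\{C_{n-1}\le(k+1)b\}/(kb)$. Lemma~\ref{lem:chernoff} with $\lambda=\log2$ then shows that, for $z\ge5$,
\[
\P\Big[\sup_{r\ge b}\Gb_{n-1}(r)>z\Big]\le\sum_{k\ge1}4\,(2e^{-z/2})^k\le10e^{-z/2}.
\]
Integrating over $z\ge z_0$, we conclude that
\[
\E[M]\le1+z_0+e^{-5}+20e^{-5/2}\le8+\log(1+\log B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bounds follow from Theorem~\ref{thm:upper}. For the lower bounds, let $\Lambda=\min\{\log\log m,\log n\}$ in the first case and $\Lambda=\log\log B$ in the second. Take $L=\Lambda-5\log\Lambda$, with $\Lambda$ large enough that $L\ge50$. In Theorem~\ref{thm:lower} we then have
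\[
\rho\le4L^4e^L\le e^\Lambda,\qquad (K+1)\log\rho\le4Le^L\Lambda\le e^\Lambda .
\]
In the first case this gives $n\ge\rho$ and $m\ge\rho^{K+1}$. In the second it gives $\rho^{K+1}\le B$, and we choose $m=\rho^{K+1}$ and $n=\lceil m/\alpha\rceil$. In both cases, for every $\alpha$, Theorem~\ref{thm:lower} provides a configuration with
\[
\FDR\ge\Big(1-\frac{50}L\Big)\frac L\Lambda\,\min\{1,\alpha\Lambda\}=\Big(1-\frac{50+5\log\Lambda}{\Lambda}\Big)\min\{1,\alpha\Lambda\}.\qedhere
\]
\end{proof}

\subsection{Known normalization and monotone shifts}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
For the p-values \eqref{eq:v}, integrating as before and using \eqref{eq:Gbar} gives
\begin{equation}\label{eq:Fv}
F_\D(t)\le t\,\Gb_n((n+1)t).
\end{equation}
Let $\Delta=(n+1)\alpha/m$. Then, for $z\ge0$,
\[
M\le\max_{k\le m}\Gb_n(k\Delta)\le z+\sum_{i=1}^m\frac1{i\Delta}\int_{(i-1)\Delta}^{i\Delta}(G_n(y)-z)_+\,dy .
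\]
By \eqref{eq:exp},
\begin{equation}\label{eq:Mtail}
\E\,(M-z)_+\le H_me^{-z}.
\end{equation}
Taking $z=\log H_m$ and applying Lemma~\ref{lem:reduction} proves the first claim.

Now let $w$ be non-increasing in the score. We show that each summand in \eqref{eq:loo} has mean at most $1$. Fix $j\in\mathcal H_0$. Since $R_j$ does not involve $\xi_j$, we may take $\xi_j$ uniform. We may also draw $X_{n+j}$ from $P$, provided we multiply the summand by $w(X_{n+j})$.

Condition on the other test points, on their variables $\xi$, and on the unordered set $\{X_1,\dots,X_n,X_{n+j}\}$. List this set as $x_1,\dots,x_{n+1}$ by increasing score, and put $\sigma_k=\sum_{i\le k}w(x_i)$. Each $x_k$ is the test point with probability $1/(n+1)$, and in that case
\[
C(x)=\sum_{i=1}^{n+1}w(x_i)\,\I\{\hat s(x_i)<\hat s(x)\}-w(x_k)\,\I\{\hat s(x_k)<\hat s(x)\}.
\]
The subtracted term is non-increasing in $k$. So all the other p-values are non-decreasing in $k$, and the corresponding value $r_k$ of $(n+1)t_{R_j}$ is non-increasing in $k$. The conditional mean of the weighted summand is
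\[
\sum_{k=1}^{n+1}\frac{w(x_k)\,\P[\sigma_{k-1}+\xi_jw(x_k)\le r_k]}{r_k}
=\sum_{k=1}^{n+1}\frac{\big|[\sigma_{k-1},\sigma_k]\cap[0,r_k]\big|}{r_k},
\]
where $|\cdot|$ denotes length. Let $k^*$ be the largest $k$ with $\sigma_{k-1}<r_k$. The terms with $k>k^*$ vanish. For $k\le k^*$, the sets in the numerators have disjoint interiors and lie in $[0,r_{k^*}]$, while $r_k\ge r_{k^*}$. The sum is therefore at most $1$.
\end{proof}

\subsection{Calibration-conditional guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:ccv}]
By \eqref{eq:Mtail} and Markov's inequality, $\P[M>1+z]\le H_me^{-z}$. Taking $z=\log(H_m/\delta)$ and applying Lemma~\ref{lem:reduction} proves (a). In the same way, Lemma~\ref{lem:sup} gives $\P[\sup_r\Gb_n(r)>2+\log(n/\delta)]\le\delta$. Together with \eqref{eq:Fv}, this proves (b).
\end{proof}

\subsection{Exact control with adjusted p-values}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
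Let $\tau=e^{-3\eta}\alpha/m$, and define
\[
Y(r)=\frac nr\,Q\{x:C_{n-1}(x)+\ell w(x)\le r\}.
\]
For the p-values \eqref{eq:tilde}, we have $F_\D(t_k)=Q\{C+\ell w\le k\tau W\}$ if $W>0$, and $F_\D(t_k)=0$ otherwise. Using $t_k=e^{3\eta}k\tau$, \eqref{eq:tilt} and $C_{n-1}\le C$, we obtain
\begin{equation}\label{eq:EMY}
\E[M]\le e^{-3\eta}\,\Et\Big[\max_{k\le m}Y(k\tau W)\Big].
\end{equation}
Apply Lemma~\ref{lem:chernoff} with $b=r/\ell$ and $\lambda=\eta$. Since $1-e^{-\eta}\ge\eta/(1+\eta)$, it gives
\[
\P[Y(r)>z]\le\exp\{1+\eta\ell-\eta\ell z/(1+\eta)\}.
\]
Define $\Gamma$ by
\[
Y(r)=(1+\eta)\Big(1+\frac{1+\Gamma(r)}{\eta\ell}\Big).
\]
Then $\Gamma$ is bounded below and $\P[\Gamma(r)>z]\le e^{-z}$ for $z\ge0$, so $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:select}.

Take $\nu(v)=1/(\eta v)$ on $[1,e^\eta]$. Since $rY(r)$ is non-decreasing, $Y(r)\le e^\eta\int Y(vr)\nu(v)\,dv$. Lemma~\ref{lem:select} and the definition of $\ell$ now yield
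\[
\Et\Big[\max_{k\le m}Y(k\tau W)\Big]\le e^\eta(1+\eta)\Big(1+\frac{3+\log\{(5+\log m)/\eta\}}{\eta\ell}\Big)=e^\eta(1+\eta)^2\le e^{3\eta}.
\]
By \eqref{eq:EMY}, $\E[M]\le1$, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\end{document}
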